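# Random axioms in a countermodel: short proofs on the axiomatic power of Kolmogorov complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bienvenu, Romashchenko, Shen, Taveneaux and Vermeeren proved that randomly chosen axioms do not help Peano arithmetic prove any fixed sentence. We obtain this conservation theorem, together with their soundness theorem, from one union bound in a model where the sentence fails. The proof uses no induction on strategies, and it needs only a bound on the expected amount spent. The same viewpoint gives a one-paragraph proof of their complementary theorem, that well-chosen incompressibility axioms prove all true Π₁ sentences, in its sharp form. We also replace two of their longest proofs by short elementary ones.

## 1. Known results and what is new

Let C denote plain Kolmogorov complexity and PA Peano arithmetic. Theorem numbers for [1] refer to its arXiv version.

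The main result of [1], which also appears in Shen's note [2], answers a question of Lipton [3].

> **Conservation** ([1, Theorem 3]). If a probabilistic proof strategy with capital ε proves a sentence φ with probability greater than ε, then PA proves φ.

The second principal result of [1] concerns axioms that are not chosen at random. Let rₙ be the lexicographically first string of length n with C(rₙ) ≥ n.

> **Π₁-completeness** ([1, Theorems 5 and 7]). The true statements "C(x) > n" prove all true Π₁ sentences over PA. More precisely, up to an additive constant in n, the single axiom "C(rₙ) ≥ n" is equivalent to the set of all true Π₁ sentences of complexity at most n.

The simplest earlier proofs I know are those of [1, 2]. The new proofs differ as follows.

**Conservation (Section 2).** The earlier proof classifies the nodes of a strategy by whether they prove φ. It bounds the number of such children of a node by combining their proofs through a disjunction, and then runs a backward induction on the remaining capital. Soundness has a separate backward induction. Both papers mention the union bound as an intuition for soundness, but say that it "cannot be understood literally", since different branches have different bad events.

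We make it literal by summing over nodes, weighted by the probability of visiting them. Applied in a countermodel, it gives conservation. This removes both inductions and the combination of proofs. It also extends the theorem to infinite strategies and to expected spending.

**Π₁-completeness (Section 3).** The earlier proof defines a waiting time B(n), proves that it bounds the running times of all short halting programs, and then formalizes this inside PA. We keep the classical diagonal string, which comes from the reduction of the halting problem to C [4, Proposition 2.1.28]. We dispense with B(n), the running-time bound and its formalization. In a countermodel, the least counterexample already exceeds every actual running time.

**Two refinements (Section 4).** Theorem 16 of [1], on conditional complexity, was proved through diagonally noncomputable functions. We prove it in a few lines, with one axiom per sentence. Theorem 11 of [1] says that a loss of O(log n) in the axioms destroys their power. Its proof uses the Kučera–Gács theorem, a basis theorem for randomness, and a propagation lemma (see also [5]). We replace all three by a counting argument and obtain the explicit loss 2 log₂ n + O(1).

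Countermodels have been used in this subject before. One appears in [1, Theorem 15], on disjunctive axioms. Yokoyama [6, Section 4] uses the least proof of a contradiction in a model as a nonstandard number with a short description. The contribution here is the set of proofs below and the strengthenings just listed. I do not revisit the results of [1] on proof length (compare Dantsin [7]) or on infinite sequences.

We use two textbook facts throughout. An unprovable sentence fails in some model of PA, and a true Σ₁ sentence holds in every model of PA. No result of [1] or [2] is used.

## 2. Conservation

We recall the setting of [1]. A *proof strategy* is a rooted tree with a theory T_u at each node u. The theory at the root is PA. Each non-leaf node u has one of two types.

- **Deterministic.** Its only child adds a consequence of T_u. The *fee* is τ_u = 0.
- **Probabilistic.** For some nonempty finite set A ⊂ ℕ, formula R, and rational fee τ_u ≥ 0, the theory T_u proves "R(x) fails for at most a fraction τ_u of the x ∈ A". There is one child for each a ∈ A, and it adds the axiom R(a).

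As in [1], A is given by a formula for which PA proves each instance of membership and the cardinality of A. Thus the formula defines the same finite set A in every model of PA.

A *run* starts at the root and moves to a uniformly random child for as long as it can. Let T be the union of the theories along the run, and let F be the total fee paid. The strategy has *capital* ε if F ≤ ε on every run. In [1] the tree is finite, but we do not need this.

**Theorem 1.** *For every strategy and every sentence φ not provable in PA,*

$$\Pr[\,T\vdash\varphi\,]\le \mathbb E F.$$

*In particular, if a strategy with capital ε proves φ with probability greater than ε, then PA proves φ.*

**Proof.** Fix a model M of PA + ¬φ. Say that the run *errs at u* if T_u holds in M and the run leaves u by adding a sentence false in M.

Given that the run visits u, it errs there with probability at most τ_u. Indeed, if T_u holds in M, then so do its consequences, including the statement that at most a fraction τ_u of the candidate axioms fail.

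If T proves φ, then T fails in M, so the run errs somewhere. Summing over non-leaf nodes,

$$\Pr[\,T\vdash\varphi\,]\;\le\;\Pr[\,M\not\models T\,]\;\le\;\sum_u \Pr[\text{the run visits }u]\,\tau_u\;=\;\mathbb EF. \qquad\blacksquare$$

The second inequality holds for every model M of PA. Taking M = ℕ gives the soundness theorem [1, Theorem 1]: a strategy with capital ε produces a false sentence with probability at most ε.

No difficulty is hidden in the existence of M. For a finite tree one can instead extend PA + ¬φ consistently, deciding one at a time the finitely many sentences added in the tree. The proof is unchanged if "holds in M" is read as "is provable in this extension".

The countermodel also shows at once that most incompressibility axioms can be added simultaneously without proving φ.

**Corollary 2** ([1, Theorem 10]). *Suppose that, for each n, PA proves that at least m(n) strings x of length n satisfy C(x) ≥ n − c. If PA does not prove φ, then one can add m(n) such axioms for every n and still not prove φ.*

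**Proof.** Take the axioms that hold in a fixed model of PA + ¬φ. ∎

## 3. Π₁-completeness

Let D be the fixed decompressor, so that C(x) = min{|q| : D(q) = x}. We adopt the standing assumption of [1] that D is *provably optimal*: for every algorithm E there is a constant d such that PA proves

$$E(q)=x\ \Longrightarrow\ C(x)\le |q|+d. \tag{1}$$

Algorithms are formalized in the natural way, so they can be run in any model of PA.

Let r(n,t) be the first string of length n that no D-program shorter than n outputs within t steps. It exists because there are fewer than 2ⁿ such programs, and it is computable from n and t.

**Theorem 3.** *For every Π₁ formula U(p) there is a constant c such that, for all n, the theory PA + "C(rₙ) ≥ n" proves every true sentence U(p) with |p| ≤ n − c.*

**Proof.** Write U(p) as ∀t θ(p,t) with θ bounded. On input q = 0ᵏ10ʲ1p, let E search for the least t with ¬θ(p,t) and output r(|q| + k, t). Take d from (1), and put k = d + 1 and c = 2k + 2. Given |p| ≤ n − c, choose j so that |q| = n − k.

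Suppose that U(p) is true but fails in a model M of PA + "C(rₙ) ≥ n". Its least counterexample t in M is nonstandard. Each string of length n before rₙ is output by a program shorter than n in a standard number of steps, hence within t steps. No such program outputs rₙ in M, by the axiom. So in M we have E(q) = r(n,t) = rₙ. By (1), M satisfies C(rₙ) ≤ n − k + d < n, a contradiction. ∎

Taking U to be a fixed true Π₁ sentence shows that this sentence follows from "C(rₙ) ≥ n" for every sufficiently large n. This proves [1, Theorem 5], and shows that any infinite set of these axioms suffices.

The three-way equivalence in [1, Theorem 7] follows by choosing U. As in [1], fix an *optimal* Π₁ formula V. This means that for every Π₁ formula U there is a constant e such that each U(p) is PA-equivalent to some V(p′) with |p′| ≤ |p| + e. The *complexity* of a Π₁ sentence is the least |p| for which the sentence is PA-equivalent to V(p). Consider these extensions of PA:

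- 𝒜ₙ adds the axiom C(rₙ) ≥ n.
- ℬₙ adds the exact complexity of each string of complexity at most n, and the axiom that all other strings have complexity greater than n.
- 𝒞ₙ adds all true Π₁ sentences of complexity at most n.

**Corollary 4** ([1, Theorem 7]). *There is a constant c such that, for all n, each of these theories at index n + c proves all three at index n.*

**Proof.** Theorem 3 with U = V shows that 𝒜 at index n + c proves 𝒞ₙ, for every large enough constant c.

Next take U(p) to be "D(p) does not halt". Halting computations are verifiable in PA. Hence 𝒜 at index n + c determines the behaviour of every program of length at most n, and so proves ℬₙ.

Conversely, ℬₙ proves C(rₙ) ≥ n directly. This sentence is the Π₁ formula "C(p) ≥ |p|" at p = rₙ, so its complexity is at most n + O(1). It therefore belongs to 𝒞 at index n + O(1). The ℬ and 𝒞 theories grow with the index, so composing these implications gives the claim. ∎

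## 4. Two refinements

### 4.1 For conditional complexity, a constant bound suffices

Here the decompressor also receives a condition y. Provable optimality says that for every algorithm E there is a d such that PA proves: if E(q,y) = x, then C(x|y) ≤ |q| + d.

**Theorem 5** (strengthening [1, Theorem 16]). *There is a constant n such that every true Π₁ sentence follows in PA from a single true axiom "C(x|y) ≥ n" with |x| = n.*

**Proof.** On condition y = 0ⁿ1p, let E ignore its program and search for the least counterexample t to V(p). It then outputs the first string of length n that no program shorter than n produces from y within t steps. Let d be the optimality constant of E, and fix n = d + 1.

Given a true V(p), put y = 0ⁿ1p, and let x be the first string of length n with C(x|y) ≥ n. Suppose V(p) fails in a model of PA + "C(x|y) ≥ n". There t is nonstandard. So short programs produce all predecessors of x within t steps, and none produces x. Hence E outputs x on the empty program, and the model satisfies C(x|y) ≤ d < n, a contradiction. ∎

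### 4.2 A logarithmic loss destroys the power of the axioms

Let g: ℕ → ℕ be computable with $\sum_n 2^{-g(n)}\le 1$. An example is g(n) = ⌈2 log₂(n + 2)⌉.

**Theorem 6** (strengthening [1, Theorem 11]). *Let φ be unprovable in PA, and let a ∈ ℕ. There is a constant c such that, for every sequence of strings xₙ with |xₙ| = n and C(xₙ) ≥ n − a,*

$$\mathrm{PA}+\{\,C(x_n)\ge n-g(n)-c : n\in\mathbb N\,\}\ \nvdash\ \varphi .$$

The statement in [1] is that, for some c′, the axioms C(xₙ) ≥ n − c′ log n do not prove all true Π₁ sentences. To recover it, let φ be a true unprovable Π₁ sentence and use the example g. Then g(n) + c ≤ c′ log n for a suitable c′ and all n ≥ 2.

The proof adapts the pricing argument of Bar-Yehuda and Even for covering problems [8].

**Proof.** Let k be a parameter, and let α(x) be the sentence "C(x) ≥ |x| − g(|x|) − 2k". Call a finite set W of strings a *witness* if its members have distinct lengths and PA + {α(x) : x ∈ W} proves φ. Given k, the witnesses can be computably enumerated.

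Fix a model M of PA + ¬φ, and let S be the set of standard strings x for which α(x) fails in M. Every witness meets S. Each program has at most one output in M, so S contains at most $2^{n-g(n)-2k}$ strings of length n. Thus

$$\sum_{x\in S}2^{-|x|}\le 2^{-2k}. \tag{2}$$

Give each string x a purse containing $2^{-|x|}$, and go through the witnesses in order of enumeration. For the i-th witness, let δᵢ be the smallest current balance among its members, and withdraw δᵢ from each member. Afterwards that witness contains a string with an empty purse. This process is computable from k and does not refer to M.

Round i withdraws δᵢ from some member of S, so (2) gives $\sum_i\delta_i\le 2^{-2k}$. Each round touches at most one string of length n. Therefore the strings of length n lose at most $2^{-2k}$ in total, and at most $2^{n-2k}$ of their purses are ever emptied.

Describe a string x of length n whose purse is emptied by 0ᵏ1w. Here w is its index, written with exactly n − 2k bits, in the order in which purses of that length are emptied. The description determines k, then n, then x. So C(x) ≤ n − k + b, where b depends only on φ and g.

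Choose k > a + b. Then no xₙ has its purse emptied, so no finite set of the xₙ is a witness. This proves the theorem with c = 2k. ∎
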